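# Short proofs for regular abstractions of one-counter languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atig, Chistikov, Hofman, Kumar, Saivasan, and Zetzsche showed that a one-counter automaton with $n$ states can be translated into a Parikh-equivalent nondeterministic finite automaton of size $n^{O(\log n)}$. We give a short, self-contained proof. It rests on one normal form: up to the order of its transitions, a run consists of a run of polynomial height and pairs of cycles of polynomial height. The same normal form yields their completeness theorem and their polynomial-time construction for a fixed alphabet $\Sigma$, now with $n^{O(|\Sigma|)}$ states. We also reprove their cubic bounds for upward and downward closures.

## 1 Introduction

A **one-counter automaton** (OCA) is a finite automaton with a non-negative counter that it can increment, decrement, and test for zero. Basic questions about OCA languages, such as inclusion, are undecidable. In verification one therefore often replaces such a language $L$ by one of three **regular abstractions**:

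- the *downward closure* $L{\downarrow}$, which consists of the subsequences of words in $L$;
- the *upward closure* $L{\uparrow}$, which consists of their supersequences;
- the *Parikh image* $\psi(L)$, which retains letter counts and forgets order.

For context-free languages, nondeterministic finite automata (NFA) for these abstractions can require exponentially many states. Atig et al. [2] proved that OCA behave much better. Polynomial size suffices for both closures and for the Parikh image over a fixed alphabet, and quasi-polynomial size suffices for the Parikh image in general. They also identified a family of OCA that is complete for the last problem. Using this family, Chistikov and Vyalyi [4] proved a lower bound of $n^{\Omega(\sqrt{\log n/\log\log n})}$. The constructions of [2] have since been applied to vector addition systems [3] and adapted to priority orders [1]. We are not aware of simpler proofs in the literature.

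### Our contribution

We prove all of these theorems of [2] from scratch. The idea is to remove from a run pairs of cycles that are *balanced on their own* and have small *height*, however long they are. Such a pair can be put back wherever its two control states occur in the right order, with no condition on the counter.

**Upward and downward closures.** We obtain $O(n^3)$ states in polynomial time (Theorem 3). The automaton for $L{\downarrow}$ is a one-phase version of the three-phase automaton in [2].

**Parikh image.** Three results follow from the normal form, Lemma 7.

- The main one is the bound $n^{O(\log n)}$ (Theorem 5). The proof in [2] first bounds the number of counter reversals. This takes an auxiliary OCA, a nested induction on rearrangements of runs, and a shift of counter values to restore soundness. We need none of these.
- Completeness (Theorem 11) follows from one substitution, in place of reversal bounding followed by three reductions.
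- For a fixed alphabet (Theorem 12), the automaton of Theorem 5 works with different parameters. No semilinear representation is computed, and the size improves from $n^{\mathrm{poly}(|\Sigma|)}$ to $n^{O(|\Sigma|)}$.

Several ingredients are borrowed. Lemma 2 is the classical hill-cutting argument (see [9]). Removing pumps of bounded height while keeping them reinsertable is the plan of Parikh's proof [8] and of Goldstine's simplification [6]. From [2] we take the protection of witnesses during unpumping, the gathering of cycles at a few positions, and the simulation of a run from both ends with the smaller part handled first. The last is a Strahler-number argument, as in [5]. Lemma 13 is a Carathéodory-type exchange in the spirit of [7], using the pigeonhole proof of Siegel's lemma. No result of these papers is assumed.

## 2 Preliminaries

### 2.1 One-counter automata

An OCA is a tuple $\mathcal A=(Q,\Sigma,\delta,q_0,F)$. Its transitions have the form $(p,a,s,q)$ with $a\in\Sigma\cup\{\varepsilon\}$ and $s\in\{-1,0,+1,\mathrm z\}$. Such a transition reads $a$ and adds $s$ to the counter or, if $s=\mathrm z$, tests it for zero. The counter must stay non-negative. The language $L(\mathcal A)$ consists of the words read by runs from $(q_0,0)$ to a state in $F$. We write $n=|Q|$.

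Consider a sequence $x$ of transitions without zero tests. Its *effect* $\mathrm{eff}(x)$ is the sum of its counter updates. It is *balanced* if its effect is zero and no prefix has negative effect. Its *height* is then the largest effect of a prefix. A prefix of an interleaving is an interleaving of prefixes, so

$$\text{every interleaving of balanced sequences is balanced.}\tag{1}$$

The sequence is a *walk* if each transition starts in the state where the previous one ends. There is an empty walk at every state. A *cycle* is a walk, not necessarily simple, that ends in the state where it starts. A walk of length $\ell$ has *positions* $0,\dots,\ell$. Each position has a state and a *level*, the effect of the prefix leading to it. A *factor* is a contiguous part of a walk.

**Definition 1 (pump).** A *pump of type $(r,s)$* is a pair $(\alpha,\beta)$, where $\alpha$ is a cycle at $r$ with positive effect, $\beta$ is a cycle at $s$, and the sequence $\alpha\beta$ is balanced. Its *height* is the height of $\alpha\beta$.

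**Lemma 2 (finding pumps).** *Let $\pi$ be a balanced walk of height $M$. Every integer interval $[c,c+n^2]\subseteq[0,M]$ yields a factorization $\pi=\pi_1\alpha\pi_2\beta\pi_3$ such that*

- *$(\alpha,\beta)$ is a pump of height at most $M-c$;*
- *$\pi_2$ and $\pi_1\pi_2\pi_3$ are balanced walks, and $\mathrm{eff}(\pi_1)\ge c$.*

*Intervals with at most one common point yield pumps that share no transition occurrence of $\pi$.*

*Proof.* Fix a position of level $M$. Let $x_i$ be the last position of level $i$ at or before it, and $y_i$ the first position of level $i$ at or after it. Then
$$x_0<\dots<x_M=y_M<\dots<y_0,$$
and all levels between $x_i$ and $y_i$ lie in $[i,M]$. The interval has $n^2+1$ elements, so it contains $i<j$ such that $(x_i,y_i)$ and $(x_j,y_j)$ carry the same pair of states. The factors $\alpha$ from $x_i$ to $x_j$ and $\beta$ from $y_j$ to $y_i$ have the required properties. ∎

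### 2.2 Regular abstractions

The Parikh image $\psi(w)\in\mathbb N^\Sigma$ counts the occurrences of each letter in $w$. The Parikh image of a sequence of transitions is that of the word it reads. Two languages, or automata for them, are *Parikh-equivalent* if the languages have the same image under $\psi$. Our NFA may have $\varepsilon$-edges.

### 2.3 Convention on OCA

Add to $\mathcal A$ a state $f$, transitions $(q,\varepsilon,0,f)$ for $q\in F$, and a loop $(f,\varepsilon,-1,f)$. We may then assume that $n\ge2$ and that the accepting runs are those from $(q_0,0)$ to $(f,0)$. These are exactly the paths from $q_0$ to $f$ composed of balanced walks and zero tests.

Let $L(p,q)$ be the set of words read by balanced walks from $p$ to $q$. **For Parikh images it suffices to treat the languages $L(p,q)$.** Indeed, take $Q$ with the zero tests as edges, and connect each $p$ to each $q$ through an NFA Parikh-equivalent to $L(p,q)$. With initial state $q_0$ and final state $f$, the result is Parikh-equivalent to $\mathcal A$.

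Finally, let $\mathcal A_H$ be the graph on $Q\times[0,H]$ with an edge $(p,c)\xrightarrow{a}(q,c+s)$ whenever $(p,a,s,q)\in\delta$, $s\ne\mathrm z$, and $c,c+s\in[0,H]$. Its paths from $(p,0)$ to $(q,0)$ correspond to the balanced walks from $p$ to $q$ of height at most $H$.

## 3 Upward and downward closures

This section is independent of the later ones.

**Theorem 3.** *Given an OCA $\mathcal A$ with $n$ states, one can compute in polynomial time NFA with $O(n^3)$ states for $L(\mathcal A){\uparrow}$ and $L(\mathcal A){\downarrow}$.*

For the downward closure, the intuition is that a run reaching level $n$ can be pumped to pay for any cycle. Accordingly, obtain $\mathcal D$ from $\mathcal A_{n^2+n}$ by adding *free loops*. A vertex $(r,c)$ with $c\ge n$ gets a loop labelled $a\in\Sigma\cup\{\varepsilon\}$ whenever some cycle at $r$ contains a transition labelled $a$.

**Lemma 4.** *The set of words read in $\mathcal D$ from $(p,0)$ to $(q,0)$ includes $L(p,q)$ and is included in $L(p,q){\downarrow}$.*

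*Proof.* Let $\pi$ be a balanced walk from $p$ to $q$. We show by induction on its length that $\mathcal D$ has a path from $(p,0)$ to $(q,0)$ with the same sequence of labels, such that at each position

- the control states of $\pi$ and of the path are reachable from each other by walks;
- if $\pi$ has level at least $n$, then the path has counter value at least $n$.

If the height is at most $n^2+n$, take $\pi$ itself. Otherwise apply Lemma 2 with $c=n$, and take the path for $\pi_1\pi_2\pi_3$. In this shorter walk all positions of $\pi_2$, including its ends, have level at least $n$. So the path can read $\alpha$ and $\beta$ by free loops at these two ends, and both properties persist.

Conversely, take a path from $(p,0)$ to $(q,0)$ in $\mathcal D$. Erasing its free loops leaves a balanced walk $\pi$, and we may assume that some loop was erased. The first visits of $\pi$ to the levels $0,\dots,n$ come no later than the first erased loop, and two of them have the same state. The last visits to these levels behave symmetrically. Hence $\pi=\pi_1\alpha\pi_2\beta\pi_3$, where $\alpha$ and $\beta$ are cycles with effects $\mu>0$ and $-\nu<0$, and all erased loops were at positions of $\pi_2$.

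In place of each erased loop, insert $\nu$ copies of a cycle containing its label. This turns $\pi_2$ into a walk $\pi_2'$ and changes its effect by $\nu e$ for some $e\in\mathbb Z$. For large $j$, the walk
$$\pi_1\,\alpha^{1+\nu j}\,\pi_2'\,\beta^{1+\mu j+e}\,\pi_3$$
is well defined and has effect zero. Its prefix $\pi_1\alpha$ and its suffix $\beta\pi_3$ run at their old levels, and the other copies of $\alpha$ and $\beta$ run higher. The levels in $\pi_2'$ grow with $j$. So for large $j$ the walk is balanced, and it reads a supersequence of the given word. ∎

*Proof of Theorem 3.* Turn $\mathcal A_{n^2}$ and $\mathcal D$ into NFA with initial state $(q_0,0)$ and final state $(f,0)$, adding an edge $(p,0)\xrightarrow{a}(q,0)$ for each zero test $(p,a,\mathrm z,q)$.

The first NFA accepts a subset of $L(\mathcal A)$. By repeated use of Lemma 2, it accepts a subsequence of each word in $L(\mathcal A)$. Adding loops for all letters at all states gives $L(\mathcal A){\uparrow}$.

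By Lemma 4, the second NFA accepts a language between $L(\mathcal A)$ and $L(\mathcal A){\downarrow}$. Adding an $\varepsilon$-edge parallel to every edge gives $L(\mathcal A){\downarrow}$. ∎

## 4 Parikh image: Unbounded alphabet

We now come to the main theorem.

**Theorem 5.** *Given an OCA with $n\ge2$ states over an alphabet $\Sigma$, one can compute a Parikh-equivalent NFA with $n^{O(\log n)}$ states in time $n^{O(\log n)}\cdot\mathrm{poly}(|\Sigma|)$.*

The proof has two steps. First we remove low pumps from a walk until the walk itself is low, and put them back grouped by type. The new walk consists of $O(n^2)$ pieces, none of which contains a high hill. Then we simulate such walks by a recursion that halves the number of pieces.

### 4.1 Height bounding

For a walk $\rho$, let $\mathrm{ord}(\rho)$ be the set of pairs $(r,s)$ such that $\rho$ has state $r$ at some position and state $s$ at the same or a later position.

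**Definition 6 (decomposition).** An *$H$-decomposition* from $p$ to $q$ consists of a balanced walk $\rho$ from $p$ to $q$ and a finite multiset of pumps with types in $\mathrm{ord}(\rho)$. The walk and all pumps must have height at most $H$. Its Parikh image is the sum of those of $\rho$ and the pumps.

For the rest of the paper, put $h=(2n+1)n^2$.

**Lemma 7 (normal form).** *Every balanced walk from $p$ to $q$ has the same Parikh image as some $h$-decomposition from $p$ to $q$.*

*Proof.* Suppose the walk $\pi$ has height $M>h$. For each state, mark the first transition of $\pi$ that enters it and the last one that leaves it, where these exist. This makes at most $2n$ marks. Divide $[M-h,M]$ into $2n+1$ intervals of length $n^2$. Lemma 2 gives $2n+1$ disjoint pumps of height at most $h$, and one of them contains no mark. Delete it.

The remaining walk is balanced, and it retains every pair $(r,s)\in\mathrm{ord}(\pi)$. Indeed, the first visit to $r$ is at the start of $\pi$ or just after a marked transition. The last visit to $s$ is at the end of $\pi$ or just before a marked transition. Both visits survive, in the same order.

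Repeat until the height is at most $h$. This terminates because the walk gets shorter. The type of each pump belongs to $\mathrm{ord}$ of the walk from which it was deleted, and hence to $\mathrm{ord}$ of the final walk. ∎

**Definition 8 (flat walk).** A walk is *$H$-flat* if it has no balanced factor of height greater than $H$.

Every factor of an $H$-flat walk is again $H$-flat.

**Lemma 9 (reassembly).** *An $H$-decomposition from $p$ to $q$ with pumps of $t$ types has the same Parikh image as a balanced walk from $p$ to $q$ that is a concatenation of at most $4t+1$ $H$-flat walks.*

*Proof.* For each type $(r,s)$, take two positions of $\rho$ witnessing $(r,s)\in\mathrm{ord}(\rho)$. If $(\alpha_1,\beta_1),\dots,(\alpha_j,\beta_j)$ are the pumps of this type, insert the *rising block* $\alpha_1\cdots\alpha_j$ at the first position and the *falling block* $\beta_1\cdots\beta_j$ at the second. Where several blocks share a position, put the rising ones first. The result is a walk, and it is balanced by (1). It consists of $2t$ blocks and $2t+1$ possibly empty factors of $\rho$.

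A walk that is not $H$-flat has both a factor of effect above $H$ and a factor of effect below $-H$. Factors of $\rho$, of a single $\alpha_i$, or of a single $\beta_i$ have effect in $[-H,H]$. Prefixes of each $\alpha_i$ have non-negative effect, so every factor of a rising block has effect at least $-H$. Suffixes of each $\beta_i$ have non-positive effect, so every factor of a falling block has effect at most $H$. Thus all $4t+1$ pieces are $H$-flat. ∎

### 4.2 Parikh image of walks with few flat pieces

The next automaton reads a balanced walk from both ends. In state $\langle r,s\rangle$, it still has to read a balanced walk from $r$ to $s$.

**Lemma 10 (halving).** *Fix $H$. For all $k\ge0$ and $p,q\in Q$ there is an NFA $\mathcal B_k(p,q)$ with at most $(4n^3)^k\,n(H+1)$ states whose Parikh image*

1. *is included in $\psi(L(p,q))$;*
2. *contains $\psi(\pi)$ for every balanced walk $\pi$ from $p$ to $q$ that is a concatenation of at most $2^k$ $H$-flat walks.*

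*It can be computed in time polynomial in this bound and $|\Sigma|$.*

*Proof.* We use induction on $k$. For $k=0$, take $\mathcal A_H$ with initial state $(p,0)$ and final state $(q,0)$. A balanced $H$-flat walk has height at most $H$, so both claims hold.

For $k\ge1$, take states $\langle r,s\rangle$ and $\langle r,s\rangle^+$ for all $r,s\in Q$. The initial state is $\langle p,q\rangle$, and the final states are the $\langle r,r\rangle$. Add the edges
$$\langle r,s\rangle\xrightarrow{a}\langle r',s\rangle^+\ \text{ for }(r,a,+1,r')\in\delta,\qquad
\langle r,s\rangle^+\xrightarrow{b}\langle r,s'\rangle\ \text{ for }(s',b,-1,s)\in\delta.$$
In addition, for all $r,u,s\in Q$, use $\varepsilon$-edges to connect

- $\langle r,s\rangle$ to $\langle u,s\rangle$ through a fresh copy of $\mathcal B_{k-1}(r,u)$;
- $\langle r,s\rangle$ to $\langle r,u\rangle$ through a fresh copy of $\mathcal B_{k-1}(u,s)$.

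There are $2n^2$ new states and $2n^3$ copies, which gives the size bound.

For claim 1, every word read from $\langle r,s\rangle$ to a final state is a permutation of a word in $L(r,s)$. This follows by induction on the length of the path from two inclusions: $L(r,u)L(u,s)\subseteq L(r,s)$, and $a\,L(r',s')\,b\subseteq L(r,s)$ for transitions as displayed above.

For claim 2, use induction on the length of $\pi$, for all $p,q$ at once. There are three cases.

- If $\pi$ has length at most 1, it is $H$-flat. Go from $\langle p,q\rangle$ to $\langle q,q\rangle$ through $\mathcal B_{k-1}(p,q)$.
- Suppose $\pi=\pi_1\pi_2$ with both parts non-empty and balanced. The cut divides at most one flat piece, so the parts have at most $2^k+1$ pieces in total. One part therefore has at most $2^{k-1}$. Read a permutation of its word in the corresponding copy of $\mathcal B_{k-1}$, and apply the induction on length to the other part.
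- Otherwise all interior levels are positive, so $\pi$ consists of an increment, a balanced walk $\pi'$, and a decrement. Follow the two corresponding edges and apply the induction on length to $\pi'$. ∎

*Proof of Theorem 5.* There are at most $n^2$ types. Take $H=h$ and $k=\lceil\log_2(4n^2+1)\rceil$. By Lemmas 7, 9, and 10, the NFA $\mathcal B_k(p,q)$ is Parikh-equivalent to $L(p,q)$ and has $n^{O(\log n)}$ states. Combine these NFA as in Section 2.3. ∎

### 4.3 Completeness result

The automaton $\mathcal H_m$ of [2] has states $1,\dots,m$. For $i<j$, a transition from $i$ to $j$ reads $c_{i,j}$ and leaves the counter unchanged. For $1\le e\le m$, a loop at $i$ reads $a_{i,e}$ and adds $(-1)^{i+1}e$ to the counter. Accepting runs lead from $(1,0)$ to $(m,0)$ and keep the counter non-negative.

The walks built in Lemma 9 already have this shape, with rising blocks at odd states and falling blocks at even states.

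**Theorem 11.** *There are a polynomial $m(n)$ and a polynomial-time algorithm that, given an OCA $\mathcal A$ with $n$ states and an NFA $\mathcal N$ Parikh-equivalent to $\mathcal H_{m(n)}$, computes an NFA Parikh-equivalent to $\mathcal A$. Its number of states is polynomial in that of $\mathcal N$.*

Thus any bound on size or construction time for the family $(\mathcal H_m)$ transfers to all OCA, up to polynomials.

*Proof.* Fix $p,q\in Q$. Form a list $v_1,\dots,v_m$ of vertices of $\mathcal A_h$ that starts with $(p,0)$, continues with $2n^2$ *rounds*, and ends with $(q,0)$. Each round lists every vertex twice in a row, hence once at an odd and once at an even index. So $m=4n^3(h+1)+2$.

Let $r_i$ be the control state of $v_i$. Define a substitution $\sigma$ that maps each letter to the set of words read in $\mathcal A_h$

- from $v_i$ to $v_j$, for the letter $c_{i,j}$;
- from $(r_i,0)$ to $(r_i,e)$, for $a_{i,e}$ with $i$ odd;
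- from $(r_i,e)$ to $(r_i,0)$, for $a_{i,e}$ with $i$ even.

For $e>h$, put $\sigma(a_{i,e})=\emptyset$. We claim that $\sigma(L(\mathcal H_m))$ is Parikh-equivalent to $L(p,q)$.

A word of $\sigma(L(\mathcal H_m))$ is read by a walk from $p$ to $q$. The parts substituted for $c$-letters join into a balanced walk. The cycles substituted for $a$-letters also form a balanced sequence: their effects are the counter updates of an accepting run of $\mathcal H_m$, and none dips below the lower of its two end levels. By (1), the whole walk is balanced.

Conversely, each vector in $\psi(L(p,q))$ is the Parikh image of a walk built by Lemmas 7 and 9. This walk consists of a path $\rho$ in $\mathcal A_h$ with at most $2n^2$ blocks inserted. For the $j$-th block from the left, pick an index $i$ in round $j$ such that $v_i$ is the vertex of $\rho$ at the insertion point. Take $i$ odd for a rising block and even for a falling one. Let $\mathcal H_m$ pass from $1$ to $m$ through these indices, taking for each cycle of each block a loop with the same effect. Its counter follows an interleaving of the pumps, so the run is accepting. The image of its word under $\sigma$ contains the word of our walk. This proves the claim.

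Now replace each letter edge of $\mathcal N$ by a copy of $\mathcal A_h$ as prescribed by $\sigma$, deleting edges with empty image. Substitutions preserve Parikh equivalence, so the result is Parikh-equivalent to $L(p,q)$. Its number of states is polynomial in $m$ and the number of states of $\mathcal N$.

Finally, $\mathcal N$ has at least $m$ states. It accepts a permutation of $c_{1,2}c_{2,3}\cdots c_{m-1,m}$, and with fewer states pumping would give an accepted word with a repeated $c$-letter. Section 2.3 completes the proof. ∎

## 5 Parikh image: Fixed alphabet

Over a small alphabet, the same automata give a better bound.

**Theorem 12.** *Given an OCA with $n\ge2$ states over an alphabet of $d\ge1$ letters, one can compute a Parikh-equivalent NFA with $n^{O(d)}$ states in time $n^{O(d)}$.*

The logarithm in Theorem 5 comes from the number of pump types. In dimension $d$, linear dependencies let us trade pumps of different types until fewer than $2d$ types are used heavily. The other pumps can be absorbed into the walk. Put
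$$N=2n(h+1)+1,\qquad B=2dN,\qquad \ell=NB(N+1)^d,\qquad H=h+n^2\ell .$$

**Lemma 13 (few types).** *Every $h$-decomposition from $p$ to $q$ has the same Parikh image as an $H$-decomposition from $p$ to $q$ with pumps of fewer than $2d$ types.*

*Proof.* Let $\rho$ be the walk of the decomposition. For each $\tau=(r,s)\in\mathrm{ord}(\rho)$, build a graph on $N$ vertices from two copies of $\mathcal A_h$ and a new vertex $o$. With subscripts indicating the copy, add the $\varepsilon$-edges
$$o\to(r,0)_1,\qquad (r,e)_1\to(s,e)_2\quad(1\le e\le h),\qquad (s,0)_2\to o.$$
Closed paths at $o$ correspond exactly to finite sequences of pumps of type $\tau$ and height at most $h$. So the pumps of the decomposition are described by a family $(\gamma_\tau)$ of closed paths. Order the types arbitrarily. Among all families with the same total Parikh image, choose one whose vector of lengths is lexicographically least.

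We claim that fewer than $2d$ of these paths have length at least $\ell$. Suppose that $2d$ of them do. Any $N$ consecutive edges contain a non-empty cycle, whose Parikh image lies in $[0,N]^d$. Hence each of these $2d$ paths $\gamma_\tau$ contains $B$ non-overlapping non-empty cycles with a common Parikh image $u_\tau$.

There are $(B+1)^{2d}$ choices of integer coefficients $x_\tau\in[0,B]$ for these types. The sums $\sum x_\tau u_\tau$ lie in $[0,B^2]^d$, which has only $(B^2+1)^d$ elements. Two sums coincide, so
$$\sum\lambda_\tau u_\tau=0$$
for integers $|\lambda_\tau|\le B$ that are not all zero. After a change of sign if necessary, the first non-zero $\lambda_\tau$ is negative.

Where $\lambda_\tau<0$, delete $|\lambda_\tau|$ of the chosen cycles from $\gamma_\tau$. Where $\lambda_\tau>0$, repeat one of them $\lambda_\tau$ more times. The total Parikh image is unchanged and the vector of lengths decreases lexicographically. This contradiction proves the claim.

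Now insert into $\rho$, as in Lemma 9, the pumps of all paths shorter than $\ell$. This adds at most $n^2\ell$ transitions, so the new balanced walk has height at most $H$. It retains all pairs of $\mathrm{ord}(\rho)$. Together with the remaining pumps, it forms the required decomposition. ∎

*Proof of Theorem 12.* Take $H$ as above and $k=\lceil\log_2(8d)\rceil$. By Lemmas 7, 13, 9, and 10, the NFA $\mathcal B_k(p,q)$ is Parikh-equivalent to $L(p,q)$. Both $H$ and $(4n^3)^k$ are $n^{O(d)}$. Combine these NFA as in Section 2.3. ∎
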